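# A short proof of the Hess–Shipley theorem on coalgebras over a comonad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hess and Shipley gave conditions under which the coalgebras over a comonad on a model category form a model category whose fibrations are the retracts of Postnikov towers. We prove their theorem directly from the definitions. The simplification comes from a cancellation property implicit in their axioms: a map is a cofibration whenever some cofibration into a cofree coalgebra factors through it. A single embedding then supplies every cofibration in both factorizations, and no transfer theorem is needed. The same property makes one of their axioms redundant when the terminal object is cofibrant. We also resolve a discrepancy about tower lengths between their statement and their proof.

## 1. Previous results and what is new

The theorem is [HS, Theorem 5.8]. Numbering and wording refer to the arXiv version. The original proof has four parts.

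1. Every Postnikov tower of cofree generating trivial fibrations is a weak equivalence (Proposition 5.10).
2. Every map factors as a cofibration followed by such a tower (Proposition 5.11).
3. The other factorization is built by raising connectivity one degree at a time (Proposition 5.13). The axiom that raises connectivity takes a cofibration as input but does not promise one as output. Each stage is therefore repaired by a new application of parts 1 and 2, and the limit is repaired once more.
4. A transfer theorem of Hess [H, Corollary 5.15] gives the model structure.

I know of no other proof in this generality. Later theorems reduce the existence of left-induced model structures to an acyclicity condition. See [B+, Theorem 2.23], which rests on work of Makkai and Rosický, and [HKRS], whose proof was corrected in [GKR]. These theorems assume local presentability and do not identify the fibrations as retracts of Postnikov towers, so they do not contain the Hess–Shipley theorem. Péroux [P] obtains Postnikov descriptions for particular categories of comodules.

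The new contributions are as follows.

* **No repairs are needed.** Axiom (K3) forces every stage, and the limit, to be a cofibration already. Hess and Shipley noted this for the limit in the special case where the cofibrations are the monomorphisms. The general fact removes an infinite sequence of auxiliary factorizations, each possibly a transfinite tower, together with the arguments that they preserve connectivity. We also need part 1 only for product projections, and we replace part 4 by one lifting formula.
* **Fewer hypotheses suffice.** Two clauses of the filtration axiom are never used. If the terminal object is cofibrant, for example in any pointed model category, axiom (K4) and the generating trivial fibrations can be discarded altogether.
* **The question of tower length is settled.** Axiom (K5) is worded for countable towers, but the proof of [HS, Proposition 5.10] applies it to towers of any length. Theorem 1 below uses the axiom as that proof does. Theorem 2 determines exactly when the countable version suffices, and shows by example that it does not always suffice.

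I retain from [HS] the iteration of (K6) and the connectivity estimate at the limit. The factorization through a product, and its use in Quillen's retract argument, appear in [S, Lemma 3.2], which credits Getzler and Goerss. Cancellation is used as a *hypothesis* for such factorizations in [AHRT], whereas here it is a consequence. No result from these papers is assumed below.

## 2. Definitions and statements

Model categories are complete and cocomplete. As in [HS], factorizations need not be functorial. Let $\mathbf M$ be a model category with terminal object $e$ and distinguished classes $\mathsf{Cof}$, $\mathsf{Fib}$ and $\mathsf{WE}$.

### Towers

A *tower* is an inverse system $(Y_\beta)$ indexed by an ordinal, with $Y_\gamma=\lim_{\beta<\gamma}Y_\beta$ at limit ordinals. Its *steps* are the maps $Y_{\beta+1}\to Y_\beta$, and its *composite* is $\lim Y_\beta\to Y_0$. For a class $\mathsf S$ of maps, $\mathsf{Post}_{\mathsf S}$ consists of the composites of towers whose steps are pullbacks of maps in $\mathsf S$.

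We use the following formal facts without comment. The class $\mathsf{Post}_{\mathsf S}$ is closed under pullback (pull back termwise) and under composites of towers (concatenate). A right adjoint $F$ preserves limits, so it carries $\mathsf{Post}_{\mathsf S}$ into $\mathsf{Post}_{F\mathsf S}$. Right lifting properties pass to pullbacks, composites of towers and retracts.

A *Postnikov presentation* of $\mathbf M$ is a pair of classes $(\mathsf X,\mathsf Z)$ with two properties:

* The fibrations are the retracts of maps in $\mathsf{Post}_{\mathsf X}$, and the trivial fibrations are the retracts of maps in $\mathsf{Post}_{\mathsf Z}$.
* Every map factors as a trivial cofibration followed by a map in $\mathsf{Post}_{\mathsf X}$, and also as a cofibration followed by a map in $\mathsf{Post}_{\mathsf Z}$.

The *generic* presentation is $(\mathsf{Fib},\mathsf{Fib}\cap\mathsf{WE})$.

### Filtered weak equivalences

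These are classes
$$\operatorname{Mor}\mathbf M=\mathsf{WE}_{-1}\supseteq\mathsf{WE}_0\supseteq\mathsf{WE}_1\supseteq\cdots$$
with intersection $\mathsf{WE}$, such that

* **(W1)** if $f,\,gf\in\mathsf{WE}_n$, then $g\in\mathsf{WE}_n$;
* **(W2)** if $g,\,gf\in\mathsf{WE}_n$ and $n\ge0$, then $f\in\mathsf{WE}_{n-1}$.

Hess and Shipley also require closure under composition and a third cancellation rule. We need neither.

### The comonad

Let $K$ be a comonad on $\mathbf M$, and let $\mathbf M_K$ be its category of coalgebras. The forgetful functor $U:\mathbf M_K\to\mathbf M$ creates colimits and is left adjoint to the cofree functor $F$. Thus $UF=K$, and $Fe$ is terminal. Put
$$\mathcal C=U^{-1}\mathsf{Cof},\qquad \mathcal W=U^{-1}\mathsf{WE},\qquad \mathcal W_n=U^{-1}\mathsf{WE}_n,\qquad \mathcal P=\mathsf{Post}_{F\mathsf X}.$$
In $\mathbf M_K$, call maps in $\mathcal C$ *cofibrations*, maps in $\mathcal W$ *weak equivalences*, and retracts of maps in $\mathcal P$ *fibrations*. The axioms are the following.

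* **(K0)** $\mathbf M_K$ is complete.
* **(K1)** Every coalgebra structure map $\delta:UA\to KUA$ is a cofibration.
* **(K2)** $K$ preserves cofibrations.
* **(K3)** If $a:A\to FQ$ is a cofibration and $f:A\to B$ is any coalgebra map, then $(a,f):A\to FQ\times B$ is a cofibration.
* **(K4)** Every pullback in $\mathbf M_K$ of a map in $F\mathsf Z$ lies in $\mathcal W$.
* **(K5)** There is an integer $k$ such that, for $n\ge k-1$, every tower with steps in $\mathcal P\cap\mathcal W_n$ has composite in $\mathcal W_{n-k}$.
* **(K6)** Let $n\ge-1$, and let $i:A\to B$ lie in $\mathcal C\cap\mathcal W_n$. Put $D=UB\sqcup_{UA}e$. Let $e\to E\to D$ be any factorization of $e\to D$ as a trivial cofibration followed by a map in $\mathsf{Post}_{\mathsf X}$. Then the induced map $A\to FE\times_{FD}B$ lies in $\mathcal W_{n+1}$.

Increasing $k$ if necessary, we assume $k\ge0$. Write **(K5$_\omega$)** for (K5) restricted to towers of countable length.

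**Theorem 1 (Hess–Shipley).** *Let $\mathbf M$ have filtered weak equivalences and a Postnikov presentation $(\mathsf X,\mathsf Z)$ with $\mathsf Z\subseteq\mathsf{Post}_{\mathsf X}$. Let $K$ satisfy (K0)–(K6). Then $\mathbf M_K$ is a model category with cofibrations $\mathcal C$, weak equivalences $\mathcal W$, and fibrations the retracts of maps in $\mathsf{Post}_{F\mathsf X}$.*

Call a cofibration $a:A\to FQ$ an *acyclic embedding* if $Q\to e$ lies in $\mathsf{Post}_{\mathsf X}\cap\mathsf{WE}$ and the projection $\pi:FQ\times B\to B$ lies in $\mathcal W$ for every coalgebra $B$. In that case $\pi$ also lies in $\mathcal P$, being a pullback of $FQ\to Fe$.

**Theorem 2.** *Assume the hypotheses of Theorem 1, with (K5$_\omega$) in place of (K5).*

1. *The conclusion of Theorem 1 holds if and only if every coalgebra has an acyclic embedding.*
2. *It holds if every map to $e$ factors as a cofibration followed by a $\mathsf Z$-Postnikov tower of countable length. In particular, it holds for the generic presentation.*
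3. *It holds if $e$ is cofibrant. In this case (K4) and all assumptions on $\mathsf Z$ may be omitted.*
4. *It can fail in general.*

Thus every valid instance of the theorem, under either reading of (K5), is proved here. Section 3 is the entire proof of Theorem 1. Section 4 proves Theorem 2.

## 3. Proof of Theorem 1

The category $\mathbf M_K$ is complete by (K0) and cocomplete because $U$ creates colimits. The two-out-of-three and retract axioms are immediate. By adjunction, maps in $F\mathsf X$ have the right lifting property against $\mathcal C\cap\mathcal W$, and hence so do all fibrations. It remains to prove the two factorization axioms and the other lifting axiom.

### Step 1. Cancellation

*If $A\xrightarrow{f}B\xrightarrow{h}FQ$ are coalgebra maps and $hf$ is a cofibration, then $f$ is a cofibration.*

The map $(hf,f):A\to FQ\times B$ is a cofibration by (K3). The maps
$$B\xrightarrow{(h,1)}FQ\times B\xrightarrow{\ \pi\ }B$$
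are maps under $A$ and compose to the identity. So $f$ is a retract of $(hf,f)$.

### Step 2. Every coalgebra $A$ has an acyclic embedding

Factor $UA\to e$ as a cofibration $j:UA\to Q$ followed by a map in $\mathsf{Post}_{\mathsf Z}\subseteq\mathsf{Post}_{\mathsf X}\cap\mathsf{WE}$. The transpose $a:A\to FQ$ of $j$ has underlying map $Kj\circ\delta$, so it is a cofibration by (K1) and (K2).

Let $(Q_\beta)$ be a $\mathsf Z$-Postnikov tower with composite $Q\to e$. Then $\pi:FQ\times B\to B$ is the composite of the tower $(FQ_\beta\times B)$. Each step of this tower is a pullback of a map in $F\mathsf Z\subseteq\mathcal P$, so it lies in $\mathcal P\cap\mathcal W$ by (K4). By (K5), $\pi\in\mathcal W_{n-k}$ for all $n\ge k$. Hence $\pi\in\mathcal W$.

### Step 3. Both factorizations

Given $f:A\to B$, choose an acyclic embedding $a:A\to FQ$. By (K3),
$$A\xrightarrow{(a,f)}FQ\times B\xrightarrow{\ \pi\ }B \tag{$*$}$$
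factors $f$ as a cofibration followed by a map in $\mathcal P\cap\mathcal W$. This is the first factorization.

For the second, put $B_{-1}=FQ\times B$ and $i_{-1}=(a,f)\in\mathcal C\cap\mathcal W_{-1}$. Given $i_n:A\to B_n$ in $\mathcal C\cap\mathcal W_n$, axiom (K6) factors it as
$$A\xrightarrow{i_{n+1}}B_{n+1}\xrightarrow{p_n}B_n,\qquad i_{n+1}\in\mathcal W_{n+1}.$$
Here $p_n$ lies in $\mathcal P$, being a pullback of the map $FE\to FD$ in (K6). The composite
$$A\xrightarrow{i_{n+1}}B_{n+1}\longrightarrow B_{-1}\longrightarrow FQ$$
is $a$. So $i_{n+1}$ is a cofibration by Step 1, and the induction continues.

Let $i:A\to B_\infty=\lim B_n$ be the induced map. Again $a$ factors through $i$, so $i$ is a cofibration. The map $B_\infty\to B$ is the composite of a tower with steps in $\mathcal P$, so it lies in $\mathcal P$. Its composite with $i$ is $f$.

It remains to show that $i\in\mathcal W$. By (W1), $p_n\in\mathcal W_n$ for every $n$. For $n\ge k$, apply (K5) to the countable tower above $B_n$. It shows that the projection $t_n:B_\infty\to B_n$ lies in $\mathcal W_{n-k}$. So does $t_ni=i_n$, and (W2) gives $i\in\mathcal W_{n-k-1}$. Since this holds for all $n\ge k$, we have $i\in\mathcal W$.

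### Step 4. Lifting

Suppose that $f:A\to B$ is a fibration and a weak equivalence. In $(*)$, the cofibration $(a,f)$ is then a weak equivalence by two-out-of-three. Lifting it against $f$ gives $r:FQ\times B\to A$ with
$$r\circ(a,f)=1_A,\qquad fr=\pi.$$

Let $c:S\to T$ be a cofibration, and let $u:S\to A$ and $v:T\to B$ satisfy $fu=vc$. Since $Q\to e$ is a trivial fibration, adjunction gives $w:T\to FQ$ with $wc=au$. Then $\ell=r\circ(w,v)$ is the required lift, because
$$\ell c=r\circ(au,fu)=u,\qquad f\ell=\pi\circ(w,v)=v.$$
This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Steps 1, 3 and 4 use neither $\mathsf Z$ nor (K4), and they use (K5) only for towers of length $\omega$. So they give the model structure whenever acyclic embeddings exist.

### Part 1

Sufficiency was just noted. Conversely, suppose that the model structure exists, and construct $a:A\to FQ$ as in the first paragraph of Step 2. By adjunction, $FQ\to Fe$ has the right lifting property against all cofibrations. So does each pullback $FQ\times B\to B$, which is therefore a weak equivalence.

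### Part 2

The tower in Step 2 can be chosen countable, so (K5$_\omega$) applies to it. For the generic presentation, a tower with one step suffices.

### Part 3

Every map $Y\to e$ factors as a cofibration followed by a map in $\mathsf{Post}_{\mathsf X}\cap\mathsf{WE}$. To see this without using $\mathsf Z$, first factor it as a cofibration followed by a trivial fibration. Then factor the latter as a trivial cofibration followed by a map in $\mathsf{Post}_{\mathsf X}$, and use two-out-of-three.

Apply this to $Y=U\varnothing$, where $\varnothing$ is the initial coalgebra. By (K1) and (K2), we obtain a cofibration $\varnothing\to FQ'$ with $Q'\to e$ a trivial fibration. Since $e$ is cofibrant, $Q'\to e$ has a section. Every coalgebra $A$ therefore has a map $A\to Fe\to FQ'$. By Step 1, $\varnothing\to A$ is a cofibration, so $UA$ is cofibrant.

Now apply the factorization to $Y=UA\sqcup e$, obtaining
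$$UA\sqcup e\longrightarrow Q\longrightarrow e.$$
Both summands are cofibrant, so $UA\to Q$ and $e\to Q$ are cofibrations. The transpose $a:A\to FQ$ of the first is a cofibration by (K1) and (K2). The second is a weak equivalence by two-out-of-three.

For any coalgebra $B$, apply (K6) to the identity of $B$, which lies in every $\mathcal C\cap\mathcal W_n$. Here $D=e$, and we may take $E=Q$. The resulting map $B\to FQ\times B$ lies in every $\mathcal W_{n+1}$, hence in $\mathcal W$. It is a section of $\pi$, so $\pi\in\mathcal W$. Thus $a$ is an acyclic embedding.

### Part 4

Let $\omega_1$ be the first uncountable ordinal. Let $\mathbf M$ be the complete chain
$$e=x_0>x_1>\cdots>x_\alpha>\cdots>q>b\qquad(\alpha<\omega_1),$$
with one arrow $y\to z$ whenever $y\le z$. Limits are infima, and $q=\inf_\alpha x_\alpha$.

*The model structure.* Let every arrow be a fibration. Let the cofibrations be the identities and $b\to q$. Let the weak equivalences be $1_b$ and all arrows within the interval $[q,e]$.

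Two-out-of-three is clear, and retracts in a poset are trivial. The trivial cofibrations are the identities. The arrow $b\to q$ lifts against any weak equivalence $y\to z$, because $q\le z$ implies $q\le y$. An arrow that is not a weak equivalence has the form $b\to y$ with $y\ge q$, and it factors as $b\to q\to y$. So $\mathbf M$ is a model category. Put $\mathsf{WE}_n=\mathsf{WE}$ for $n\ge0$. All the filtration axioms of [HS] follow from two-out-of-three.

*The presentation.* Let $\mathsf X$ consist of all arrows. Let $\mathsf Z$ consist of the identities and the arrows $x_{\alpha+1}\to x_\alpha$. A pullback of an arrow in $\mathsf Z$ is that arrow or an identity. Hence a $\mathsf Z$-Postnikov tower is either constant at $b$ or contained in $[q,e]$. Conversely, every arrow in $[q,e]$ is the composite of such a tower. Thus $\mathsf{Post}_{\mathsf Z}=\mathsf{WE}$, and $(\mathsf X,\mathsf Z)$ is a Postnikov presentation with $\mathsf Z\subseteq\mathsf{Post}_{\mathsf X}$.

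*The comonad.* Put $Kq=b$, and $Ky=y$ for $y\ne q$. This map is monotone and idempotent, and $Ky\le y$ for all $y$, so it is a comonad. Its coalgebras form the complete chain $\mathbf M\setminus\{q\}$, in which the only cofibrations are the identities. We check the axioms.

* (K0) was just noted. (K1) holds because all structure maps are identities.
* (K2) holds because $K$ sends $b\to q$ to $1_b$.
* In (K3), $a$ is an identity and $A\le B$. So $FQ\times B=A$, and $(a,f)$ is an identity.
* (K4) holds because a pullback of a map in $F\mathsf Z$ is an identity or some $x_{\alpha+1}\to x_\alpha$.
* (K5$_\omega$) holds with $k=0$. A countable supremum of countable ordinals is countable. So a countable tower of weak equivalences in $\mathbf M_K$ is either constant at $b$ or has all its terms and its limit among the $x_\alpha$.
* In (K6), $i$ is an identity and $D=E=e$, so the induced map is an identity.

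However, $b\to e$ is not a weak equivalence, and the only cofibration out of $b$ in $\mathbf M_K$ is the identity. So $b\to e$ has no factorization as a cofibration followed by a weak equivalence, and the asserted model structure does not exist. ∎

The applications in [HS, §§6–7] use the generic presentation, so by part 2 this example does not affect them.
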